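\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\Hyp}{{\mathbf H}}
\newcommand{\bdy}{\partial}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Isom}{\operatorname{Isom}}

\begin{document}

\title{Pattern Rigidity in Hyperbolic Spaces:\\ Rotations and Cross-Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_1,G_2$ be uniform lattices in a rank one symmetric space of real dimension at least $3$, and let $H_i\subset G_i$ be infinite quasiconvex subgroups of infinite index. We give a short proof that every uniformly proper bijection between the associated symmetric patterns is induced by an isometry. This contains the theorem of Biswas and Mj for duality and Poincar\'e duality subgroups, and that of Biswas for real hyperbolic space. At almost every point, the derivative of the boundary map sends each rotated copy of the first pattern into an isometric copy of the second. The rotation group is connected and the patterns are countable, and a comparison of cross-ratios shows that the derivative is a similarity.
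\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Statement of Results}
Quasi-isometries cannot distinguish two uniform lattices in the same symmetric space. One may, however, mark a subgroup of each lattice and consider only those quasi-isometries that match up the cosets. The problem of \emph{pattern rigidity}, so named by Mosher, Sageev and Whyte \cite{msw}, is to show that such a quasi-isometry comes from an isometry.

Schwartz \cite{sch97} solved this problem for cyclic subgroups. Biswas and Mj \cite{bm} treated codimension one duality groups and odd-dimensional Poincar\'e duality groups, by combining Schwartz's eccentric maps and Scattering Lemma with fixed point theorems for homology manifolds. Biswas \cite{bi} then treated all infinite quasiconvex subgroups of infinite index in \emph{real} hyperbolic space. He constructs a flow of pattern-preserving homeomorphisms, using quantitative estimates on the fixed points of group elements and on commutators. The proof given here needs none of these tools, and it is the same in every rank one symmetric space.

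Throughout, $\Hyp$ is a rank one symmetric space of noncompact type and of real dimension $n\geq 3$. A uniform lattice is a discrete cocompact subgroup of $\Isom(\Hyp)$. The limit set of $J\subset\Hyp$ is denoted by $\Lambda(J)\subset\bdy\Hyp$.

\begin{defn}
A {\bf symmetric pattern} for a uniform lattice $G$ is a nonempty collection $\JJ$ of closed quasiconvex subsets of $\Hyp$, forming finitely many $G$-orbits, such that the stabilizer of each $J\in\JJ$ is infinite, has infinite index in $G$, and acts cocompactly on $J$.
\end{defn}

\begin{defn}
A bijection $\phi\colon\JJ_1\to\JJ_2$ of symmetric patterns is {\bf uniformly proper} if there is a function $f$ such that, for all $J,J'\in\JJ_1$ and $r\ge0$,
\[
d(J,J')\le r\ \Rightarrow\ d(\phi J,\phi J')\le f(r),\qquad
d(\phi J,\phi J')\le r\ \Rightarrow\ d(J,J')\le f(r).
\]
\end{defn}

Here $d$ is the infimum of distances between points of the two sets. Measuring distances between joins of limit sets in Cayley graphs, as in \cite{bm}, gives the same notion, because orbit maps are quasi-isometries.

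\begin{theorem}\label{main}
Let $\JJ_1,\JJ_2$ be symmetric patterns for uniform lattices $G_1,G_2$, and let $\phi\colon\JJ_1\to\JJ_2$ be a uniformly proper bijection. Then $\phi$ is induced by an isometry $I$ of $\Hyp$. That is, for every $J\in\JJ_1$,
\[
I(\Lambda(J))=\Lambda(\phi J),
\]
and the Hausdorff distance between $I(J)$ and $\phi J$ is bounded independently of $J$.
\end{theorem}

In particular, if the members of the patterns are the convex hulls (or the joins) of their limit sets, then $I(J)=\phi J$.

The main theorem of \cite{bm} is the case in which the stabilizers also satisfy one of the following conditions, each of which forces them to be infinite:
\begin{enumerate}
\item the limit set is a topological sphere of codimension one;
\item the limit set is a topological sphere of even dimension;
\item the stabilizer is a duality group of codimension one;
\item the stabilizer is a $PD(2k+1)$ group.
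\end{enumerate}
We shall not use these conditions. To our knowledge Theorem \ref{main} is new for general quasiconvex subgroups of complex hyperbolic lattices; the recent paper \cite{mssw}, for instance, assumes condition (4) in that case.

We deduce Theorem \ref{main} from a statement on the sphere at infinity, formulated as in \cite{bi}. Diameters in $\bdy\Hyp$ refer to a fixed visual metric.

\begin{defn}
A {\bf boundary pattern} for a uniform lattice $G$ is a nonempty $G$-invariant collection $\LL$ of proper closed subsets of $\bdy\Hyp$, each with at least two points, such that for every $\epsilon>0$ only finitely many members have diameter at least $\epsilon$.
\end{defn}

\begin{theorem}\label{boundary}
Let $\LL_1,\LL_2$ be boundary patterns for uniform lattices $G_1,G_2$. If a quasiconformal homeomorphism $h$ of $\bdy\Hyp$ sends every member of $\LL_1$ to a member of $\LL_2$, then $h$ is the boundary value of an isometry.
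\end{theorem}

\subsection{Outline and Sketch}

\noindent{\bf Outline:} Section 2 shows that a uniformly proper bijection comes from a quasi-isometry. Section 3 states the two classical inputs: the differentiability theory of quasiconformal maps, on which the earlier proofs also rest, and Moore's ergodicity theorem. Section 4 contains the new argument, which consists of two lemmas. Section 5 records some consequences.

\smallskip

\noindent{\bf Sketch of Proof:}\\
1) Pass from $\phi$ to a quasi-isometry, and to its boundary value $h$.\\
2) Zoom in at a typical boundary point. The map $h$ converges to its derivative $A$. By ergodicity, the magnified copies of $\LL_1$ accumulate on \emph{every} rotated copy $k\LL_1$. So $Ak$ sends $\LL_1$ into an isometric copy of $\LL_2$, for every rotation $k$.\\
3) The largest cross-ratio of four sets $AkL_1,\dots,AkL_4$ is continuous in $k$ and takes only countably many values. Hence it is constant.\\
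4) Shrink the $L_i$ to points. It follows that $|Akv|/|Akw|$ does not depend on $k$, so $A$ is a similarity.

\smallskip

Step 1 is a theorem of Schwartz \cite{sch97} for geodesics and of Mj \cite{mj08} in general. We include a short proof along the same lines. Zooming in and the use of ergodicity go back to Mostow \cite{mos68}, and taking limits of magnified patterns is due to Schwartz \cite{sch95,sch97}. The observation that a pattern cannot be moved continuously within itself is used in \cite{bi} and \cite{mj12}. What we add is the choice of a point at which a single derivative sees all rotations of the pattern, together with the cross-ratio argument of Steps 3 and 4.

\section{Preliminaries}

We use freely the basic geometry of Gromov hyperbolic spaces \cite{gro,bh}. Fix a base point $o\in\Hyp$, and fix $\delta$ such that geodesic triangles are $\delta$-slim. Each side of a geodesic $r$-gon then lies within $(r-2)\delta$ of the union of the others.

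\medskip

\noindent{\bf Limit Sets}\\
Let $\JJ$ be a symmetric pattern for $G$. As there are finitely many orbits, there is $\kappa$ such that, for all $J\in\JJ$, every geodesic with endpoints in $J\cup\Lambda(J)$ lies within $\kappa$ of $J$. Put
\[
\JJ(x,R)=\{J\in\JJ: d(x,J)\le R\}.
\]

\begin{lemma}\label{finite}
For each $R$, the cardinality of $\JJ(x,R)$ is bounded independently of $x$. The limit sets of the members of $\JJ$ form a boundary pattern.
\end{lemma}

\noindent{\bf Proof:} Write $J=HC$, with $H$ the stabilizer of $J$ and $C$ compact. A translate of $J$ that meets a ball $B$ has the form $gJ$ with $gC\cap B\neq\emptyset$, and there are finitely many such $g\in G$. So $\JJ(x,R)$ is finite, and cocompactness makes the bound uniform.

An infinite subgroup of $G$ contains a hyperbolic element, so $\Lambda(J)$ has at least two points. If $\Lambda(J)$ has diameter at least $\epsilon$, then some geodesic with endpoints in $\Lambda(J)$ meets a ball about $o$ whose radius depends only on $\epsilon$. By the first assertion, this happens for only finitely many $J$. Since every $J$ has infinitely many translates, it also follows that $\Lambda(J)\ne\bdy\Hyp$. $\Box$

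\begin{lemma}\label{small}
Let $\LL$ be a boundary pattern for $G$.
\begin{enumerate}
\item $\LL$ is countable.
\item If members of $\LL$ converge in the Hausdorff metric to a compact set with at least two points, then that set belongs to $\LL$.
\item Every nonempty open set $U\subset\bdy\Hyp$ contains a member of $\LL$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:} (1) is immediate from the definition. In (2) the diameters are bounded away from zero, so the sequence takes finitely many values. For (3), fix $L\in\LL$. The pairs of fixed points of hyperbolic elements of $G$ are dense in $\bdy\Hyp\times\bdy\Hyp$ \cite[8.2.G]{gro}. So some $g\in G$ has its attracting fixed point in $U$ and its repelling fixed point outside $L$. Then $g^jL\subset U$ for large $j$. $\Box$

\medskip

\noindent{\bf Pairings and Quasi-isometries}\\
The next two lemmas say that a large family of mutually close members of $\JJ$ determines a point of $\Hyp$ up to bounded error. Both are familiar; compare \cite{nr} for the first and \cite{gmrs} for the second.

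\begin{lemma}\label{exist}
For every $D$ there is $D'$ with the following property. If finitely many members of $\JJ$ are pairwise at distance at most $D$, then some point lies within $D'$ of all of them.
\end{lemma}

\noindent{\bf Proof:} Put $s=3\delta+\kappa+D+2$ and $D'=s+6\delta$. Let $J$ be a member of the family farthest from $o$, let $p\in J$ be a point nearest to $o$, and put $r=d(o,p)$. If $r\le s$, the point $o$ will do. Otherwise take $w\in[o,p]$ with $d(w,p)=s$, so that $d(w,J)=s$.

Let $J'$ be any member of the family. Choose $z\in J$ and $z',p'\in J'$ with $d(z,z')\le D+1$ and $d(o,p')\le r$. Then $w$ is within $3\delta$ of a point
\[
w'\in[p,z]\cup[z,z']\cup[z',p']\cup[p',o].
\]
The first two segments lie within $\kappa+D+1$ of $J$, so they are excluded by the choice of $s$. If $w'\in[z',p']$, then $d(w,J')\le3\delta+\kappa$. If $w'\in[p',o]$, then $d(o,w')\ge r-s-3\delta$, so $d(w',p')\le s+3\delta$ and $d(w,J')\le D'$. $\Box$

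\begin{lemma}\label{unique}
There is $\nu$ such that, for all $x,y$ and $R$, if more than $\nu$ members of $\JJ$ lie within $R$ of both $x$ and $y$, then $d(x,y)\le2R+4\delta$.
\end{lemma}

\noindent{\bf Proof:} Let $\nu$ bound the cardinalities of the sets $\JJ(z,2\delta+\kappa)$. Suppose that $d(x,y)>2R+4\delta$, and let $z$ be the midpoint of $[x,y]$. If $x',y'\in J$ are within $R$ of $x,y$ respectively, then $z$ is more than $2\delta$ away from $[x,x']$ and $[y,y']$. So $z$ is within $2\delta$ of $[x',y']$, and $J\in\JJ(z,2\delta+\kappa)$. There are at most $\nu$ such $J$. $\Box$

\begin{prop}\label{qi}
Let $\phi\colon\JJ_1\to\JJ_2$ be a uniformly proper bijection of symmetric patterns. There is a quasi-isometry $q$ of $\Hyp$ such that the Hausdorff distance between $q(J)$ and $\phi J$ is bounded independently of $J\in\JJ_1$.
\end{prop}

\noindent{\bf Proof:} Take $\nu$ valid for both patterns. The patterns are infinite and the lattices are cocompact, so there is $R_0$ such that $\JJ_i(x,R_0)$ has more than $\nu$ members for all $x$ and $i=1,2$.

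For $R\ge R_0$, the members of $\phi(\JJ_1(x,R))$ are pairwise at distance at most $f(2R)$. Lemma \ref{exist} gives a point $q_R(x)$ whose distance to each of them is bounded in terms of $R$. Put $q=q_{R_0}$. Applying Lemma \ref{unique} to the family $\phi(\JJ_1(x,R_0))$, we see that $d(q(x),q_R(x))$ is bounded in terms of $R$. Hence there is a function $\theta$ with
\begin{equation}\label{theta}
d(x,J)\le R\quad\Longrightarrow\quad d(q(x),\phi J)\le\theta(R).
\end{equation}
In the same way $\phi^{-1}$ yields a map $q'$, and we may use the same $\theta$ for it.

If $d(x,y)\le1$, then $q(x)$ and $q(y)$ are within $\theta(R_0+1)$ of every member of $\phi(\JJ_1(x,R_0))$. By Lemma \ref{unique} they are uniformly close. So $q$ is coarsely Lipschitz, and likewise $q'$. Next, $q'q(x)$ is within $\theta(\theta(R_0))$ of every member of $\JJ_1(x,R_0)$, so it is uniformly close to $x$ by the same lemma. The same holds for $qq'$. Thus $q$ is a quasi-isometry with coarse inverse $q'$. Finally, (\ref{theta}) with $R=0$, applied to both $q$ and $q'$, bounds the Hausdorff distance between $q(J)$ and $\phi J$. $\Box$

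\section{Differentiability and Generic Lattices}

\subsection{The Sphere at Infinity}\label{sphere}
We recall the standard coordinates on $\bdy\Hyp$; see \cite{mos73,pan,pla}. A reader interested in real hyperbolic space may take $N=V=\mathbb R^{n-1}$ and $K=SO(n-1)$, with the Euclidean metric and the usual derivative.

Let $M$ be the identity component of $\Isom(\Hyp)$. We identify isometries with their boundary values. Write $\bdy\Hyp=N\cup\{\infty\}$, where $N$ is a nilpotent group with identity element $0$. In exponential coordinates $N=V\oplus Z$, with $V$ the horizontal layer and $Z=[V,V]$. The group $M$ contains
\begin{enumerate}
\item the left translations $\tau_x$, for $x\in N$;
\item the dilations $D_t(v,z)=(tv,t^2z)$, for $t>0$;
\item a compact connected group $K$ of \emph{rotations}, which are automorphisms of $N$ acting orthogonally on $V$.
\end{enumerate}
Here $K$ is $SO(n-1)$, $U(l-1)$, $Sp(l-1)Sp(1)$ or $Spin(7)$, according as $\Hyp$ is real, complex ($n=2l$), quaternionic ($n=4l$) or octonionic. Since $n\ge3$, \emph{the group $K$ is transitive on the unit sphere of $V$}. We write $T=D_2$.

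The Kor\'anyi metric on $N$ is $\rho(x,y)=\|x^{-1}y\|$, where $\|(v,z)\|=(|v|^4+|z|^2)^{1/4}$. The cross-ratio
\[
[x_1,x_2,x_3,x_4]=\frac{\rho(x_1,x_2)\,\rho(x_3,x_4)}{\rho(x_1,x_3)\,\rho(x_2,x_4)}
\]
extends continuously to quadruples of distinct points of $\bdy\Hyp$, and is invariant under $\Isom(\Hyp)$ \cite{bou96,pla}. For distinct nonzero $v,w\in V$,
\begin{equation}\label{ratio}
[0,v,w,\infty]=|v|/|w|.
\end{equation}

\subsection{Differentiability}
By a \emph{linear map} we mean an automorphism $A$ of $N$ that commutes with the dilations. It restricts to an invertible linear map of $V$, and extends to a homeomorphism of $\bdy\Hyp$ fixing $\infty$. We call $A$ a \emph{similarity} if $|Av|$ is constant on the unit sphere of $V$. A homeomorphism $h$ of $N$ has \emph{derivative} $A$ at $x$ if
\[
D_t\circ\big(\tau_{h(x)}^{-1}\,h\,\tau_x\big)\circ D_t^{-1}\longrightarrow A\qquad(t\to\infty)
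\]
uniformly on compact subsets of $N$.

The following theorem is the analytic basis of Mostow rigidity. See \cite{mos68} for the real case and \cite{pan} for the general case; see also \cite{kr} and the survey \cite{bou18}. Quasiconformality refers to the Carnot--Carath\'eodory metric.

\begin{theorem}[Mostow, Pansu]\label{qc}
Let $\Hyp$ have dimension at least $3$.
\begin{enumerate}
\item A quasi-isometry of $\Hyp$ extends to a quasiconformal homeomorphism of $\bdy\Hyp$.
\item A quasiconformal homeomorphism $h$ of $\bdy\Hyp$ fixing $\infty$ has a derivative, which is a linear map in the above sense, at almost every point of $N$.
\item If this derivative is a similarity almost everywhere, then $h$ is the boundary value of an isometry.
\end{enumerate}
\end{theorem}

\subsection{Generic Lattices}

\begin{theorem}[Moore \cite{moo}]\label{moore}
For every lattice $\Gamma\subset M$, left multiplication by $T$ is ergodic on $M/\Gamma$.
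\end{theorem}

We recall Mautner's argument for this. If $F\in L^2(M/\Gamma)$ is $T$-invariant, then
\[
\|\tau_xF-F\|=\|T^{-m}\tau_xT^mF-F\|\longrightarrow0\qquad(m\to\infty),
\]
because $T^{-m}\tau_xT^m\to1$. So $F$ is invariant under translations. Using $T^{-1}$, it is also invariant under the opposite unipotent group, which fixes $0$. These two groups generate $M$, so $F$ is constant.

\begin{defn}
A uniform lattice $G$ is {\bf generic} if every $a\in M$ is the limit of a sequence $T^{m_j}g_j$ with $g_j\in G$ and $m_j\to+\infty$.
\end{defn}

\begin{lemma}\label{generic}
Every uniform lattice $G$ has a conjugate $G'$ such that $\tau_x^{-1}G'\tau_x$ is generic for almost every $x\in N$.
\end{lemma}

\noindent{\bf Proof:} Put $\Gamma=G\cap M$. Let $E$ be the Borel set of those $u\in M$ for which the sequence $T^mu\Gamma$, $m\ge0$, enters every nonempty open subset of $M/\Gamma$ infinitely often. By Theorem \ref{moore} and the ergodic theorem, applied to a countable base of open sets, $E$ has full measure. If $u\in E$ and $a\in M$, there are $m_j\to\infty$ and $\gamma_j\in\Gamma$ with $T^{m_j}u\gamma_j\to au$. Hence $uGu^{-1}$ is generic.

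For each $x\in N$ we have $\tau_x^{-1}u\in E$ for almost every $u$. By Fubini's theorem there is a single $u$ with $\tau_x^{-1}u\in E$ for almost every $x$. Take $G'=uGu^{-1}$. $\Box$

\section{Pattern Rigidity}

\subsection{Zooming In}

\begin{lemma}\label{zoom}{\bf Rotation Lemma:}
Let $\LL_1,\LL_2$ be boundary patterns for uniform lattices $G_1,G_2$, with $G_1$ generic. Let $h$ be a homeomorphism of $\bdy\Hyp$ that fixes $0$ and $\infty$ and sends members of $\LL_1$ to members of $\LL_2$. Suppose that $h$ has a linear map $A$ as its derivative at $0$. Then:
\begin{enumerate}
\item[$(*)$] for every $k\in K$ there is an isometry $b$ such that $AkL\in b\LL_2$ for all $L\in\LL_1$ contained in $N$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:} Choose $m_j\to\infty$ and $g_j\in G_1$ with $k_j=T^{m_j}g_j\to k$. Since $G_2$ is cocompact in $\Isom(\Hyp)$, we may pass to a subsequence and write $T^{m_j}=b_j\gamma_j$, where $\gamma_j\in G_2$ and $b_j$ converges to an isometry $b$. Then
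\[
\gamma_j\,h\,g_j=b_j^{-1}\circ\big(T^{m_j}hT^{-m_j}\big)\circ k_j .
\]
Let $L\in\LL_1$ be contained in $N$. The left side sends $L$ to a member of $\LL_2$. On the right side, the sets $k_jL$ eventually lie in a fixed compact subset of $N$, on which $T^{m_j}hT^{-m_j}\to A$ uniformly. So the right side converges to $b^{-1}Ak$ uniformly on $L$. By Lemma \ref{small}(2), $b^{-1}AkL\in\LL_2$. $\Box$

\subsection{Cross-Ratios}

\begin{lemma}\label{cross}{\bf Cross-Ratio Lemma:}
Let $\LL_1,\LL_2$ be boundary patterns. A linear map $A$ satisfying $(*)$ is a similarity.
\end{lemma}

\noindent{\bf Proof:} For pairwise disjoint nonempty compact sets $C_1,\dots,C_4\subset\bdy\Hyp$ put
\[
\chi(C_1,\dots,C_4)=\max\{[x_1,x_2,x_3,x_4]: x_i\in C_i\}.
\]
This quantity is invariant under isometries. Let $L_1,\dots,L_4\in\LL_1$ be pairwise disjoint and contained in $N$. The function
\[
k\longmapsto\chi(AkL_1,\dots,AkL_4)
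\]
is continuous on $K$. By $(*)$, each of its values is the value of $\chi$ on some quadruple of members of $\LL_2$, and there are only countably many such quadruples. Since $K$ is connected, the function is constant.

Given distinct points $x_1,\dots,x_4\in N$, Lemma \ref{small}(3) lets us choose each $L_i$ inside an arbitrarily small neighborhood of $x_i$. In the limit,
\[
[Akx_1,Akx_2,Akx_3,Akx_4]=[Ax_1,Ax_2,Ax_3,Ax_4]\qquad\text{for all }k\in K.
\]
Take $x_1=0$, take $x_2=v$ and $x_3=w$ in $V$, and let $x_4\to\infty$. By (\ref{ratio}),
\[
\frac{|Akv|}{|Akw|}=\frac{|Av|}{|Aw|}
\]
for all $k\in K$ and all nonzero $v,w\in V$ (the case $v=w$ being trivial).

Now choose unit vectors $v,w\in V$ with $|Av|$ maximal and $|Aw|$ minimal, and choose $k\in K$ with $kv=w$. The left side is then $|Aw|/|Akw|\le1$. Hence $|Av|\le|Aw|$, and $A$ is a similarity. $\Box$

\subsection{Proofs of the Theorems}

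\noindent{\bf Proof of Theorem \ref{boundary}:} We may compose $h$ with isometries on either side, provided that we move the patterns and conjugate the lattices accordingly. Precomposing, we arrange by Lemma \ref{generic} that $\tau_x^{-1}G_1\tau_x$ is generic for almost every $x\in N$. Postcomposing, we arrange that $h(\infty)=\infty$.

By Theorem \ref{qc}(2), at almost every such $x$ the map $h$ has a linear derivative $A$. The map $\tau_{h(x)}^{-1}h\tau_x$ fixes $0$ and $\infty$, and has derivative $A$ at $0$. It sends members of $\tau_x^{-1}\LL_1$, a boundary pattern for the generic lattice $\tau_x^{-1}G_1\tau_x$, to members of the boundary pattern $\tau_{h(x)}^{-1}\LL_2$. By Lemmas \ref{zoom} and \ref{cross}, $A$ is a similarity. Theorem \ref{qc}(3) completes the proof. $\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{main}:} Let $q$ be given by Proposition \ref{qi}. Its boundary value $h$ is quasiconformal by Theorem \ref{qc}(1), and $h(\Lambda(J))=\Lambda(\phi J)$ for all $J\in\JJ_1$. By Lemma \ref{finite} and Theorem \ref{boundary}, $h$ is the boundary value of an isometry $I$. Two quasi-isometries of $\Hyp$ with the same boundary value are at bounded distance from each other. So $q$ is at bounded distance from $I$, and $I(J)$ is at uniformly bounded Hausdorff distance from $\phi J$. $\Box$

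\section{Consequences and Questions}

\subsection{Pattern-Preserving Quasi-isometries}
The last proof applies to any quasi-isometry that pairs two symmetric patterns, and shows that it lies at bounded distance from an isometry. We also obtain the commensurability statement of \cite{sch97,bm} for all symmetric patterns.

\begin{cor}
Let $\JJ$ be a symmetric pattern for $G$. Then $G$ has finite index in the subgroup $P$ of the quasi-isometry group $QI(\Hyp)$ that coarsely preserves $\JJ$.
\end{cor}

\noindent{\bf Proof:} Let $\LL$ be the pattern of limit sets. By Theorem \ref{boundary}, $P$ is the group of isometries that permute $\LL$. It is closed in $\Isom(\Hyp)$ by Lemma \ref{small}(2). Since $\LL$ is countable, the identity component of $P$ preserves each member of $\LL$. By Lemma \ref{small}(3) it therefore fixes $\bdy\Hyp$ pointwise, and is trivial. So $P$ is discrete, and the lattice $G$ has finite index in it. $\Box$

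\begin{rmk}
{\rm Theorem \ref{boundary} contains Mostow rigidity for uniform lattices. Take for $\LL_1$ the orbit of the pair of fixed points of a hyperbolic element of $G_1$, and for $\LL_2$ its image under the equivariant boundary map. Some input such as Theorem \ref{qc} is therefore to be expected in any proof. Mostow rigidity itself was not used above.}
\end{rmk}

\subsection{Questions}
The argument depends on having a connected group of rotations. In variable curvature there is no such group, and the proof gives nothing on the following problem, which is studied in \cite{mj12}.

\begin{question}
Let $G$ be the fundamental group of a closed negatively curved manifold of dimension at least $3$, and let $H$ be an infinite quasiconvex subgroup of infinite index. Does $G$ have finite index in the group of quasi-isometries that coarsely permute the cosets of $H$?
\end{question}

\end{document}
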